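\documentclass{llncs}
\usepackage{amsmath, amssymb}

\newcommand{\por}{\mathrm{por}}
\newcommand{\pmw}{\mathrm{pmw}}
\newcommand{\slk}{\mathrm{sl}}
\spnewtheorem{cclaim}{Claim}{\itshape}{\rmfamily}

\title{A Min-Max Theorem and Approximation Algorithms for the Perfect Matching Width of General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The perfect matching width of a graph measures how well the graph can be taken apart along cuts that every perfect matching crosses only a few times. Its algorithmic theory has been developed for bipartite graphs, through directed tree-width. We treat all graphs with a perfect matching. We first prove that the width equals, up to a constant factor, the maximum size of a \emph{linked matching}, a higher-order version of two edges lying in one factor-component. We then show that the width $k$ can be approximated within a constant factor in $2^{O(k)}n^{O(1)}$ time, within $O(\log k)$ in deterministic polynomial time, and within $O(\sqrt{\log k})$ in expected polynomial time. As a consequence, perfect matchings can be counted, and any fixed conformal minor can be detected, in $n^{O(k)}$ time.
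\end{abstract}

\section{Introduction}

Our subject is the structure of the perfect matchings of a graph that need not be bipartite. Background on matchings can be found in~\cite{lp,schrijver}.

A graph $G=(V,E)$ is \emph{factorizable} if it has a perfect matching, and an edge is \emph{allowed} if some perfect matching uses it. The allowed edges divide $V$ into connected pieces, which induce the \emph{factor-components}. The \emph{porosity} $\por(X)$ of $X\subseteq V$ is the largest number of edges that a perfect matching has between $X$ and $V\setminus X$. Every cubic tree with leaf set $V$ defines one cut of $G$ for each of its edges. The \emph{perfect matching width} $\pmw(G)$, introduced by Norine~\cite{norine}, is the minimum over all such trees of the largest porosity of these cuts.

Cuts of very small porosity are well understood. The sets of porosity zero are the unions of factor-components. Kita~\cite{kita} found a canonical partial order on the factor-components and extended Kotzig's canonical partition to them. The sets of porosity one give the tight cuts~\cite{lovasz}. These theories leave open how a graph decomposes along cuts of porosity at most $k$, and what can prevent it from doing so.

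For bipartite graphs, alternating paths are directed paths, and the question becomes one about digraphs. Hatzel, Rabinovich and Wiederrecht~\cite{hrw} related $\pmw$ to directed tree-width~\cite{jrst}. The relation is linear by a result of Bowler et al.~\cite{hitting}, and directed tree-width has polylogarithmic approximations~\cite{ce}. Giannopoulou, Kreutzer and Wiederrecht~\cite{gkw} compute, for a bipartite graph of width $k$, a decomposition of width $O(k^2)$ in $2^{O(k\log k)}n^{O(1)}$ time, and they count its perfect matchings in $n^{O(k^2)}$ time. They point out that no algorithm was known that finds a decomposition of bounded width in a non-bipartite graph. The difficulty is that alternating paths cannot be concatenated there, and Menger's theorem fails for them~\cite{menger}.

Our first contribution is a min-max theorem for all factorizable graphs. Call a matching $L$ \emph{linked} if, for any disjoint $A,B\subseteq L$ of equal size, the $2|A|$ ends of $A$ can be joined to the ends of $B$ by disjoint paths whose removal leaves a factorizable graph. Let $\ell(G)$ be the maximum size of a linked matching. We prove (Theorem~\ref{thm:minmax})
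\[
\ell(G)/9\;\le\;\pmw(G)\;\le\;27(\ell(G)+1).
\]

The second contribution answers the algorithmic question. For $k=\pmw(G)$, a decomposition of width $O(k)$ can be found in $2^{O(k)}n^{O(1)}$ time (Theorem~\ref{thm:fpt}). One of width $O(k\log(k+1))$ can be found in deterministic polynomial time. Randomization improves this to $O(k\sqrt{\log(k+1)})$ (Theorem~\ref{thm:poly}), which is the guarantee obtained for tree-width in~\cite{fhl}. Hence the perfect matchings of any graph can be counted in $n^{O(k)}$ time (Theorem~\ref{thm:dp}). Unlike the structures in~\cite{kita}, our decompositions are not canonical.

Several tools come from earlier work. Our substitute for Menger's theorem is the theory of path-matchings of Cunningham and Geelen~\cite{cg} and Frank and Szeg\H{o}~\cite{fs}. The recursion with a small guard follows the scheme used for tree-width and directed tree-width~\cite{reed,jrst}. Section~\ref{sec:minmax} is modelled on the matroid of a tangle~\cite{gm10}, and Section~\ref{sec:alg} uses the rounding methods of~\cite{lr,arv}. There are two main new steps. Lemma~\ref{lem:bunch} chooses terminals so that the odd circuits of a path-matching violate no constraint of an optimal dual solution. Lemma~\ref{lem:pivot} builds a matching from the rows of the inverse Tutte matrix, or else finds a set along which the graph can be split.

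\section{Preliminaries}

Throughout, $G=(V,E)$ is factorizable and $n=|V|\ge 2$. Parallel edges play no role. We write $\delta(X)$ for the set of edges with exactly one end in $X$, and $V(F)$ for the set of ends of an edge set $F$. A subgraph $G_0$ is \emph{nice} (or conformal) if $G-V(G_0)$ is factorizable. A graph is \emph{factor-critical} if deleting any one vertex makes it factorizable. Components are identified with their vertex sets.

A \emph{hierarchy} on a set $X$ is a family obtained from $\{X\}$ by repeatedly splitting a minimal member into two nonempty parts and adding both parts. It is \emph{complete} if its minimal members are singletons. The nonempty intersections of its members with a nonempty subset of $X$ form a hierarchy on that subset. Complete hierarchies on $V$ are rooted versions of the cubic trees above, with the same cuts, and we call them \emph{decompositions}. The \emph{width} of a decomposition is the largest porosity of a member.

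\begin{proposition}\label{prop:balanced}
If $R\subseteq V$ and $|R|\ge2$, then every decomposition has a member $X$ with $|R|/3\le|X\cap R|\le 2|R|/3$.
\end{proposition}
\begin{proof}
Start at $V$ and pass to the part containing more of $R$, until at most $2|R|/3$ elements of $R$ remain. \qed
\end{proof}

A set $X$ is \emph{$(a,b)$-thin} if, for every $d$, every matching that exposes $d$ vertices has at most $a+bd$ edges in $\delta(X)$. In this case $\por(X)\le a$. Singletons are $(1,0)$-thin. Under unions, intersections and differences the parameters add.

Let $oc$ denote the number of odd components. The \emph{slack} of $S\subseteq V$ is $\slk(S):=|S|-oc(G-S)$, which is nonnegative by Tutte's theorem. Every odd component of $G-S$ contains an exposed vertex or sends a matching edge to $S$. Hence
\begin{equation}\label{eq:comp}
\text{a union of $j$ odd components of $G-S$ is $(\slk(S)+j,\,1)$-thin.}
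\end{equation}
Adding a maximal barrier of $G-S$ to $S$ gives the following well-known fact~\cite{lp}.

\begin{proposition}\label{prop:refine}
Given $S$, one can find in polynomial time $S'\supseteq S$ such that $\slk(S')\le\slk(S)$ and all components of $G-S'$ are factor-critical.
\end{proposition}

For edge weights $w$, let $\mu(w)$ be the maximum weight of a perfect matching. The family in the next theorem is the support of an optimal dual solution.

\begin{theorem}[Edmonds~\cite{edmonds}; see~\cite{schrijver}]\label{thm:edmonds}
Given rational $w$, one can find in polynomial time a laminar family $\mathcal L$ of odd vertex sets with the following property. If $x\in\mathbb R^E_{\ge0}$ satisfies $x(\delta(v))=1$ for all $v\in V$ and $x(\delta(U))\ge1$ for all $U\in\mathcal L$, then $w\cdot x\le\mu(w)$.
\end{theorem}

For disjoint $Y,Q\subseteq V$ of equal size, a \emph{perfect path-matching} between $Y$ and $Q$ consists of $|Y|$ disjoint paths from $Y$ to $Q$ and a perfect matching of the remaining vertices.

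Let $T$ be the Tutte matrix of $G$, that is, the skew-symmetric matrix with an independent variable for each edge. It is nonsingular. For arbitrary $Y,Q\subseteq V$ put
\[
r(Y,Q):=\operatorname{rank}\,T^{-1}[Y,Q].
\]
A set $S$ \emph{separates} $Y$ from $Q$ if $Y\cap Q\subseteq S$ and no component of $G-S$ meets both $Y$ and $Q$. Its \emph{cost} is $|S|$ minus the number of odd components of $G-S$ disjoint from $Y\cup Q$. The cost is at least $\slk(S)$.

\begin{theorem}[Cunningham--Geelen~\cite{cg}, Frank--Szeg\H{o}~\cite{fs}]\label{thm:pm}
\begin{enumerate}
\item[(i)] $r(Y,Q)$ is the minimum cost of a set separating $Y$ from $Q$.
\item[(ii)] $r(Y,Q)$ and a separating set of minimum cost can be computed in deterministic polynomial time.
\item[(iii)] If $Y$ and $Q$ are disjoint and of equal size, then a perfect path-matching between them exists if and only if $r(Y,Q)=|Y|$.
\end{enumerate}
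\end{theorem}

The cited papers treat $T':=T[V\setminus Q,V\setminus Y]$, so we indicate the translation. By~\cite{cg}, the rank of $T'$ is the maximum value of a path-matching and is computable in polynomial time, and in case (iii) $T'$ is nonsingular exactly if a perfect path-matching exists. By~\cite{fs}, this value is $n-|Y|-|Q|$ plus the minimum cost. The map $T^{-1}$ takes the kernel of $T^{-1}[Y,Q]$ onto the kernel of $T'$, so $r(Y,Q)=\operatorname{rank}T'+|Y|+|Q|-n$. To find a minimizer, start with $S=Y\cap Q$, scan the vertices, and add $v$ to $S$ whenever $r(Y\cup S\cup\{v\},Q\cup S\cup\{v\})=r(Y,Q)$.

The function $r$ is symmetric and monotone. We also put
\[
r(Y'\mid Y;Q):=r(Y\cup Y',Q)-r(Y,Q).
\]
This is the dimension of the span of the rows $Y'$ modulo the rows $Y$, on the columns $Q$. Therefore it does not increase when $Y$ grows or $Q$ shrinks.

\section{Linked Matchings in Factorizable Graphs}

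\begin{definition}
A \emph{pair} in a matching $L$ is $(A,B)$, where $A,B\subseteq L$ are disjoint and $|A|=|B|$. Its \emph{size} is $|A|$. It is \emph{linked} if there is a perfect path-matching between $V(A)$ and $V(B)$. The matching $L$ is \emph{linked} if all its pairs are.
\end{definition}

\begin{remark}
The smallest cases are classical. For $u\ne v$ we have $r(\{u\},\{v\})=0$ exactly if $G-u-v$ is not factorizable, which is the relation defining the generalized canonical partition of~\cite{kita}. Two disjoint edges form a linked pair exactly if they lie on a nice circuit. By Little's theorem~\cite{little}, this means that they are allowed edges of one factor-component.
\end{remark}

\begin{lemma}\label{lem:lift}
Let $G_0$ be a nice subgraph of $G$. Let $K_1,\dots,K_m\subseteq V(G_0)$ be disjoint, and suppose that $G_0[K_i]-v$ is factorizable whenever an edge of $G_0$ leaves $K_i$ at $v\in K_i$. Let $G'$ be obtained from $G_0$ by shrinking each $K_i$ to a vertex. Then every linked pair of $G'$ is linked in $G$.
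\end{lemma}
\begin{proof}
Take a perfect path-matching for $(A,B)$ in $G'$. If the shrunk vertex $K_i$ is covered by a matching edge, which ends at $v\in K_i$, add a perfect matching of $G_0[K_i]-v$. Otherwise $K_i$ is incident with exactly two edges from the paths and $A\cup B$. Let $v,v'\in K_i$ be their ends, and let $N,N'$ be perfect matchings of $G_0[K_i]-v$ and $G_0[K_i]-v'$. Then $N\cup N'$ contains a possibly trivial path from $v$ to $v'$, and $N$ matches the other vertices of $K_i$ among themselves. Insert this path and these edges. Finally add a perfect matching of $G-V(G_0)$. \qed
\end{proof}

A perfect path-matching for $(A,B)$, together with $A\cup B$, consists of circuits and matching edges. The circuits may be odd, so this need not be a union of two perfect matchings. The next lemma overcomes this. Fix one end $\bar e$ of each edge $e$. A pseudometric $\rho$ on $V$ is also read as the edge weight $uv\mapsto\rho(u,v)$.

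\begin{lemma}\label{lem:bunch}
Let $\rho$ be a rational pseudometric on $V$. Let $(A_0,B_0)$ be a pair of size $g\ge1$ with $\rho(\bar e,\bar f)\ge\Delta$ for all $e\in A_0$ and $f\in B_0$. One can find in polynomial time $A_1\subseteq A_0$ and $B_1\subseteq B_0$, each of size at least $g/3$, such that every linked pair $(A,B)$ with $A\subseteq A_1$ and $B\subseteq B_1$ satisfies $|A|\,\Delta\le\mu(\rho)$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be given by Theorem~\ref{thm:edmonds} for $\rho$, and let $R:=\{\bar e:e\in A_0\cup B_0\}$. For $U\in\mathcal L$ choose $U^*\in\{U,V\setminus U\}$ with $|U^*\cap R|\le g$. Any two of the sets $U^*$ are nested, are disjoint, or cover $V$. In the last case their intersections with $R$ are disjoint, because $|R|=2g$. So the sets $U^*\cap R$ form a laminar family. Its maximal nonempty members and the remaining singletons partition $R$ into \emph{bunches} of size at most $g$. Let bunch $i$ represent $\alpha_i$ edges of $A_0$ and $\beta_i$ edges of $B_0$.

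\begin{cclaim}
There is a set $I$ of bunches with $\sum_{i\in I}\alpha_i\ge g/3$ and $\sum_{i\notin I}\beta_i\ge g/3$.
\end{cclaim}
\begin{proof}
If some $\alpha_i\ge g/3$, take $I=\{i\}$, noting that $g-\beta_i\ge\alpha_i$. Otherwise sort the bunches by non-increasing $\alpha_i/(\alpha_i+\beta_i)$, and let $I$ be the shortest initial segment with $\sum_I\alpha_i\ge g/3$. Then $\sum_I\beta_i\le\sum_I\alpha_i<2g/3$. \qed
\end{proof}

Let $A_1$ consist of the edges of $A_0$ represented in $I$, and $B_1$ of the edges of $B_0$ represented outside $I$. Let $(A,B)$ be linked, with $A\subseteq A_1$ and $B\subseteq B_1$. The paths of a perfect path-matching form, together with $A\cup B$, disjoint circuits on which edges of $A$ and edges of $B$ occur alternately. Let $x$ be $1/2$ on these circuits, $1$ on the matching edges, and $0$ elsewhere. Then $x(\delta(v))=1$ for every $v$.

Suppose that $x(\delta(U))<1$ for some $U\in\mathcal L$. Then no circuit and no matching edge crosses $\delta(U)$. As $|U^*|$ is odd, $U^*$ contains a whole circuit, and hence an edge of $A$ and an edge of $B$. These are represented in the same bunch, a contradiction.

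Thus $\rho\cdot x\le\mu(\rho)$. By the triangle inequality, the $\rho$-length of a circuit is at least $\Delta$ times the number of its edges in $A\cup B$. Hence $\rho\cdot x\ge|A|\,\Delta$. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
If $G$ has a linked matching of size $t$, then $\pmw(G)\ge t/9$.
\end{theorem}
\begin{proof}
Since $\pmw(G)\ge1$, we may assume $t\ge2$. Let $L$ be the matching and take any decomposition. Let $X$ be given by Proposition~\ref{prop:balanced} for $\{\bar e:e\in L\}$. Let $\rho$ be the \emph{cut metric} of $X$, which is $1$ between $X$ and $V\setminus X$ and $0$ otherwise. Then $\mu(\rho)=\por(X)$. Lemma~\ref{lem:bunch} applies with $\Delta=1$ and $g=\lceil t/3\rceil$. All pairs in $L$ are linked, so $\por(X)\ge g/3\ge t/9$. \qed
\end{proof}

\section{A Decomposition along Sets of Small Slack}\label{sec:decomp}

Fix an integer $t\ge2$ and put $h:=6t+3$. Given a set $W$ of $h$ vertices, called \emph{marks}, we say that $S\subseteq V$ \emph{splits} $W$ if $\slk(S)<2t$ and every component of $G-S$ misses more than $\slk(S)+1$ marks. In this section we construct a decomposition from two procedures:
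\begin{description}
\item[P1:] given a matching of size $t$, return a pair in it that is not linked;
\item[P2:] given a set $W$ of $h$ vertices, return a set that splits $W$.
\end{description}

Fix a perfect matching $M$. Call $X\subseteq V$ \emph{closed} if $M\cap\delta(X)=\emptyset$. An \emph{$M$-ear} relative to a closed set $X$ is a path whose ends are in $X$ and whose interior is nonempty, avoids $X$, and is perfectly matched by edges of $M$ on the path. A \emph{guard} of $X$ is a set $Z\subseteq M$ that contains an edge of every such ear. For a component $K$ of $G-S$, let $K^\circ$ be the closed set of those vertices of $K$ that $M$ matches inside $K$.

\begin{lemma}\label{lem:guard}
Let $X$ be a closed set with guard $Z$.
\begin{enumerate}
\item[(i)] $X$ is $(2|Z|,1)$-thin.
\item[(ii)] Let all components of $G-S$ be odd, and let $K$ be one of them. Then there is $Z_K\subseteq M$ with $|Z_K|\le\slk(S)+1$ such that $Z_K\cup\{e\in Z:e\subseteq K\}$ is a guard of $X\cap K^\circ$.
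\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $N$ be a matching that exposes $d$ vertices. The edges of $N\cap\delta(X)$ lie on the alternating paths and circuits of $M\triangle N$. Consider the maximal segments of these outside $X$. A segment incident with two edges of $\delta(X)$ is the interior of an $M$-ear, so there are at most $|Z|$ of them. A segment incident with exactly one such edge contains a vertex exposed by $N$. Hence $|N\cap\delta(X)|\le2|Z|+d$.

(ii) For each component other than $K$, choose one edge of $M$ leaving it. Let $Z_K$ consist of the edges of $M$ that meet $S$ and are not chosen. Then $|Z_K|\le|S|-(oc(G-S)-1)$.

Suppose that an $M$-ear $P$ relative to $K^\circ$ has no edge in $Z_K$, and trace it from one end. Its second vertex is not in $K\setminus K^\circ$, because those vertices are covered by $Z_K$. So $P$ enters $S$ by an edge outside $M$. It continues along a chosen edge into a component $K'\ne K$. The other edges of $M$ leaving $K'$ are in $Z_K$, so $P$ can leave $K'$ only by entering $S$ along an edge outside $M$. This repeats, and $P$ never returns to $K$, a contradiction. Thus $Z_K$ is a guard of $K^\circ$.

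An $M$-ear relative to $X\cap K^\circ$ either contains an $M$-ear relative to $K^\circ$, or lies inside $K^\circ$ and is an $M$-ear relative to $X$. The statement follows. \qed
\end{proof}

The next lemma arranges the components of $G-S$ and the vertices of $S$. This part of the graph is almost bipartite, so a digraph can be used.

\begin{lemma}\label{lem:skeleton}
Let $\sigma:=\slk(S)<2t$, and let all components of $G-S$ be factor-critical. In polynomial time and with polynomially many calls of P1, one can find a hierarchy on $V$ whose members are $(15t-6,3)$-thin and whose minimal members are singletons or sets $K^\circ$.
\end{lemma}
\begin{proof}
Call a component $K$ of $G-S$ \emph{clean} if exactly one edge of $M$ leaves it. This edge is the \emph{stem} of $K$, its end in $S$ is $s_K$, and $K\cup\{s_K\}$ is the \emph{block} of $K$. Let $S_1$ be the set of all $s_K$, and let $p:=|S\setminus S_1|$. At least three edges of $M$ leave each unclean component. So there are at most $\sigma/2$ unclean components, and $p\le3\sigma/2$.

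Let $D$ be the digraph on the clean components with an arc $KK'$ whenever $K\neq K'$ and $s_{K'}$ has a neighbor in $K$. For $\mathcal Y\subseteq V(D)$ let $[\mathcal Y]$ be the union of its blocks. A \emph{$D$-guard} of $\mathcal Y$ is a set $\mathcal Z\subseteq V(D)\setminus\mathcal Y$ that meets every directed walk that starts in $\mathcal Y$, leaves $\mathcal Y$, and ends in $\mathcal Y$.

\begin{cclaim}\label{cl:thin}
If $\mathcal Z$ is a $D$-guard of $\mathcal Y$, then $[\mathcal Y]$ is $(2|\mathcal Z|+4p,\,3)$-thin.
\end{cclaim}
\begin{proof}
Let $N$ be a matching that exposes $d$ vertices. All but at most $d$ clean components are left by an edge of $N$. Choose one such edge for each of them. Every edge of $\delta([\mathcal Y])$ meets $S$. At most $p+d$ edges of $N$ meet $S$ and are not chosen, and at most $p$ chosen edges end in $S\setminus S_1$.

Regard the other chosen edges as arcs or loops on $V(D)$. They partition $V(D)$ into directed circuits and at most $p+d$ directed paths. Each excursion of these from $\mathcal Y$ back to $\mathcal Y$ contains a vertex of $\mathcal Z$. So at most $2|\mathcal Z|+2(p+d)$ of the arcs have exactly one end in $\mathcal Y$. The total is at most $2|\mathcal Z|+4p+3d$. \qed
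\end{proof}

\begin{cclaim}\label{cl:both}
Let $\mathcal A,\mathcal B\subseteq V(D)$ be disjoint sets of size $a$. If $D$ has $a$ disjoint paths from $\mathcal A$ to $\mathcal B$, and also $a$ disjoint paths from $\mathcal B$ to $\mathcal A$, then the stems of $\mathcal A$ and of $\mathcal B$ form a linked pair.
\end{cclaim}
\begin{proof}
Let $G'$ be the nice subgraph $G[\,[V(D)]\,]$ with each clean component shrunk. Let $N_1$ consist of one edge for each arc of the first family of paths, and the stems of all components that are not on those paths. It is a matching of $G'$ that exposes exactly the vertices $K\in\mathcal B$ and the vertices $s_K$ with $K\in\mathcal A$. Define $N_2$ in the same way from the second family.

Direct the edges of $N_1$ towards $S_1$ and those of $N_2$ away from $S_1$, taking common edges twice. The ends of the stems of $\mathcal A$ become sources of degree one, and those of $\mathcal B$ become sinks of degree one. Every other vertex has one entering and one leaving edge. We obtain $2a$ disjoint paths from the sources to the sinks, and even circuits on which $N_1$ is a perfect matching. So the pair is linked in $G'$, and Lemma~\ref{lem:lift} applies. \qed
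\end{proof}

We now build a complete hierarchy on $V(D)$, if $V(D)\neq\emptyset$. We process sets $\mathcal Y$ with $|\mathcal Y|\ge2$, each with a $D$-guard $\mathcal Z$ of size at most $t$, starting from $V(D)$ and $\emptyset$.

If $|\mathcal Z|<t$, split off any $K\in\mathcal Y$ and give $\mathcal Y\setminus\{K\}$ the guard $\mathcal Z\cup\{K\}$.

If $|\mathcal Z|=t$, apply P1 to the stems of $\mathcal Z$. By Claim~\ref{cl:both} and Menger's theorem, we get disjoint $\mathcal A,\mathcal B\subseteq\mathcal Z$ of size $a\le t/2$ and a set $\mathcal C$ with $|\mathcal C|<a$ that meets all paths from $\mathcal A$ to $\mathcal B$. Let $\mathcal P_1$ be the set of vertices reachable from $\mathcal A\setminus\mathcal C$ in $D-\mathcal C$, and let $\mathcal P_2:=V(D)\setminus(\mathcal C\cup\mathcal P_1)$. Split off the elements of $\mathcal Y\cap\mathcal C$ one at a time; the remainders have $D$-guards of size less than $3t/2$. Then split the rest into $\mathcal Y\cap\mathcal P_1$ and $\mathcal Y\cap\mathcal P_2$, ignoring an empty part. No arc leads from $\mathcal P_1$ to $\mathcal P_2$, so $\mathcal C\cup(\mathcal Z\cap\mathcal P_i)$ is a $D$-guard of $\mathcal Y\cap\mathcal P_i$. It has fewer than $t$ elements, since $\mathcal P_1$ misses $\mathcal B$ and $\mathcal P_2$ misses $\mathcal A$.

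Each step splits $\mathcal Y$ or shrinks its guard, so there are polynomially many steps.

The hierarchy on $V$ is assembled in three stages.
\begin{enumerate}
\item Split off the vertices of $S\setminus S_1$ and the unclean components one at a time. By~\eqref{eq:comp} the resulting sets are $(2p,1)$-thin.
\item Split $[V(D)]$ into blocks, following the hierarchy on $V(D)$. By Claim~\ref{cl:thin}, the sets consisting of at least two blocks are $(3t+6\sigma,3)$-thin.
\item Split $s_K$ off each block. Then split off, one at a time, the at most $\sigma+1$ vertices of $K\setminus K^\circ$ from each component $K$. By~\eqref{eq:comp}, the blocks and all these sets are $(2\sigma+2,1)$-thin.
\end{enumerate}
As $\sigma\le2t-1$, every member is $(15t-6,3)$-thin. \qed
\end{proof}

\begin{proposition}\label{prop:main}
In polynomial time and with polynomially many calls of P1 and P2, one can find a decomposition all of whose members are $(27t,4)$-thin.
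\end{proposition}
\begin{proof}
We process nonempty closed sets $X$, each with a guard $Z$ of size at most $h$, starting from $V$ and $\emptyset$. These sets are $(2h,1)$-thin by Lemma~\ref{lem:guard}. If $|X|=2$, split $X$ into singletons. If $|X|>2$ and $|Z|<h$, choose an edge $e\in M$ inside $X$, split off its two ends, and give the rest the guard $Z\cup\{e\}$.

Otherwise apply P2 to $W:=\{\bar e:e\in Z\}$, obtaining $S$. The set given by Proposition~\ref{prop:refine} still splits $W$, so we may assume that all components of $G-S$ are factor-critical. Intersect the hierarchy of Lemma~\ref{lem:skeleton} with $X$. The members of the resulting hierarchy on $X$ are $(27t,4)$-thin, because $2h+15t-6=27t$. Its minimal members are singletons or closed sets $X\cap K^\circ$. By Lemma~\ref{lem:guard}, such a set has a guard of size at most $\slk(S)+1+|W\cap K|<h$, and we process it in turn.

Again each step splits the set or shrinks its guard. \qed
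\end{proof}

\section{Correlations between Linked Matchings and the Width}\label{sec:minmax}

We now show how to carry out P2. Let $t$ and $h$ be as before, and fix a set $W$ of $h$ marks. A vertex set is \emph{large} if it misses at most $2t$ marks. Two large sets share more than $2t$ marks. If $\slk(S)<2t$ and $S$ does not split $W$, then some component of $G-S$ misses at most $\slk(S)+1$ marks, and in particular is large.

\begin{lemma}\label{lem:heavy}
Let $Q\subseteq V$ contain more than $2t$ marks, and let $c:=r(Y,Q)<2t$. In polynomial time one can find either a set that splits $W$, or a connected set $C$ disjoint from $Y$ that misses at most $c+1$ marks and satisfies $r(Y,Q\cup C)=c$.
\end{lemma}
\begin{proof}
Let $S$ separate $Y$ from $Q$ at cost $c$. If it does not split $W$, then a component $C$ of $G-S$ misses at most $c+1\le2t$ marks. So $C$ meets $Q$, and therefore avoids $Y$. Now $S$ separates $Y$ from $Q\cup C$ at the same cost. \qed
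\end{proof}

The next lemma combines linear dependencies that hold on different large sets. The missed marks do not accumulate, however many dependencies there are.

\begin{lemma}\label{lem:merge}
Let $Y_0,\dots,Y_m\subseteq V$, and let $C_1,\dots,C_m$ be large sets with
\[
r(Y_i\mid Y_0\cup\dots\cup Y_{i-1};\,C_i)\le c_i\qquad(i=1,\dots,m).
\]
Put $Y:=Y_0\cup\dots\cup Y_m$, and suppose that $c:=|Y_0|+c_1+\dots+c_m<2t$. In polynomial time one can find either a set that splits $W$, or a connected set $C$ disjoint from $Y$ that misses at most $c+1$ marks and satisfies $r(Y,C)\le c$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$ apply Lemma~\ref{lem:heavy} with $Q=W$. For $m>0$ let $C'$ be the large set obtained for $Y':=Y_0\cup\dots\cup Y_{m-1}$. The set $Q:=C'\cap C_m$ contains more than $2t$ marks, and
\[
r(Y,Q)=r(Y',Q)+r(Y_m\mid Y';Q)\le(c-c_m)+c_m .
\]
Apply Lemma~\ref{lem:heavy} to $Y$ and $Q$. \qed
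\end{proof}

Let $\mathcal Q$ be a nonempty family of subsets of $W$, each of size $2t+1$. A matching $L$ is \emph{$\mathcal Q$-independent} if $r(V(L),Q)=2|L|$ for every $Q\in\mathcal Q$. This says that the rows $V(L)$ are linearly independent on each $Q$, so subsets of $L$ inherit the property.

\begin{lemma}\label{lem:pivot}
In time polynomial in $n$ and $|\mathcal Q|$, one can find either a set that splits $W$ or a $\mathcal Q$-independent matching of size $t$.
\end{lemma}
\begin{proof}
Build a $\mathcal Q$-independent matching $L$ greedily. Suppose that no edge can be added although $|L|<t$, and put $Y:=V(L)$, so that $|Y|\le2t-2$. We apply the two preceding lemmas polynomially many times. We assume that no application returns a set that splits $W$, and derive a contradiction.

Let $F$ be the set of vertices $v$ with $r(Y\cup\{v\},Q)=|Y|$ for some $Q\in\mathcal Q$. Note that $Y\subseteq F$. For such $v$ and $Q$, Lemma~\ref{lem:heavy} gives a large set $C_v$ with $r(Y\cup\{v\},Q\cup C_v)=|Y|$. Since $r(Y,Q)=|Y|$, it follows that $r(\{v\}\mid Y;C_v)=0$. Apply Lemma~\ref{lem:merge} to $Y_0=Y$ and the singletons of $F\setminus Y$, with all $c_i=0$. We get a large connected set $C$ disjoint from $F$.

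Let $uv$ be an edge of $G[C]$. It cannot be added to $L$, and $u\notin F$. So for some $Q\in\mathcal Q$,
\[
r(Y\cup\{u,v\},Q)=|Y|+1=r(Y\cup\{u\},Q).
\]
As before, Lemma~\ref{lem:heavy} gives a large set $C_{uv}$ with $r(\{v\}\mid Y\cup\{u\};C_{uv})=0$.

Order $C$ as $v_0,v_1,\dots,v_m$ so that every vertex except $v_0$ has an earlier neighbor. Apply Lemma~\ref{lem:merge} with $Y_0=Y\cup\{v_0\}$, $Y_i=\{v_i\}$ and $c_i=0$. This is possible because $|Y|+1<2t$. We get a large set disjoint from the large set $C$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:three}
Let $(A,B)$ be a pair with $c:=r(V(A),V(B))<2t$. In polynomial time one can find either a set that splits $W$, or a set $C$ that misses at most $c+1$ marks and satisfies one of the following:
\begin{enumerate}
\item[(a)] $r(V(A),V(B)\cup C)=c$;
\item[(b)] $r(V(B),V(A)\cup C)=c$;
\item[(c)] $r(V(A\cup B),C)\le c+1$.
\end{enumerate}
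\end{lemma}
\begin{proof}
Let $S$ separate $V(A)$ from $V(B)$ at cost $c$. If it does not split $W$, let $C$ be a component of $G-S$ that misses at most $c+1$ marks. If $C$ meets $V(B)$ we get (a), and if it meets $V(A)$ we get (b), as in Lemma~\ref{lem:heavy}. Otherwise $S$ separates $V(A\cup B)$ from $C$. The only odd component that may cease to be counted is $C$, which gives (c). \qed
\end{proof}

\begin{proposition}\label{prop:exact}
In $2^{O(t)}n^{O(1)}$ time one can find either a linked matching of size $t$ or a decomposition all of whose members are $(27t,4)$-thin.
\end{proposition}
\begin{proof}
We use Proposition~\ref{prop:main}. For P1 we test the at most $3^t$ pairs by Theorem~\ref{thm:pm}. If all are linked, we stop and output the matching.

For P2 let $\mathcal Q$ consist of all subsets of $W$ of size $2t+1$, and apply Lemma~\ref{lem:pivot}. Suppose that it returns a matching $L$. By P1 we get a pair $(A,B)$ in $L$, of size $a\le t/2$, with $c=r(V(A),V(B))<2a$. Every large set $C$ contains a member of $\mathcal Q$, so
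\[
r(V(A),C)=r(V(B),C)=2a>c,\qquad r(V(A\cup B),C)=4a>c+1 .
\]
This excludes (a), (b) and (c). Hence Lemma~\ref{lem:three} returns a set that splits $W$. \qed
\end{proof}

\begin{theorem}\label{thm:minmax}
Every factorizable graph $G$ satisfies
\[
\ell(G)/9\le\pmw(G)\le27(\ell(G)+1).
\]
\end{theorem}
\begin{proof}
Use Theorem~\ref{thm:lower}, and Proposition~\ref{prop:exact} with $t=\ell(G)+1$. \qed
\end{proof}

\begin{remark}
By Lemma~\ref{lem:lift}, $\ell$ does not increase under passing to a nice factorizable subgraph, bicontracting a vertex, or contracting a shore of a tight cut of a matching covered graph. So every graph $G'$ obtained from $G$ by a sequence of these operations has $\pmw(G')\le243\,\pmw(G)+27$. For matching minors of bipartite graphs, a linear bound was shown in~\cite{hrw}.
\end{remark}

\section{Algorithmic Results}\label{sec:alg}

\begin{theorem}\label{thm:fpt}
Given a factorizable graph $G$ and $k\ge1$, one can in $2^{O(k)}n^{O(1)}$ time either conclude that $\pmw(G)>k$ or find a decomposition of width at most $27(9k+1)$.
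\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:exact} with $t=9k+1$, and Theorem~\ref{thm:lower}. \qed
\end{proof}

To reach polynomial time we must avoid both enumerations in Proposition~\ref{prop:exact}. We ask for a stronger output from P1, and in return we need only three members of $\mathcal Q$. A pair $(A_1,B_1)$ is \emph{$s$-deficient} if it has size $2s+1$ and every linked pair $(A,B)$ with $A\subseteq A_1$ and $B\subseteq B_1$ has size at most $s$. Such a pair is not linked, so it is a valid answer to P1.

\begin{lemma}\label{lem:deficient}
Suppose that, for some $s$, we can find an $s$-deficient pair in any given matching of size $t$. Then P2 can be carried out with one such call and polynomial additional time.
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be a partition of $W$ into three sets of size $2t+1$. As before, we assume that no application of the lemmas of Section~\ref{sec:minmax} returns a set that splits $W$, and derive a contradiction. Let $L$ be the matching given by Lemma~\ref{lem:pivot}. If a set $C$ misses at most $j$ marks, then it misses at most $j/3$ marks of some member of $\mathcal Q$. Hence
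\begin{equation}\label{eq:third}
r(V(L'),C)\ge2|L'|-j/3\qquad\text{for all }L'\subseteq L .
\end{equation}

Let $(A_1,B_1)$ be an $s$-deficient pair in $L$. Start with $A=B=\emptyset$. Add an edge of $A_1$ to $A$ and an edge of $B_1$ to $B$, as long as this can be done keeping $(A,B)$ linked. Let $a\le s$ be the final size. For all $e\in A_1\setminus A$ and $f\in B_1\setminus B$, the pair $(A\cup\{e\},B\cup\{f\})$ has rank at most $2a+1$. Apply Lemma~\ref{lem:three} to it, obtaining a set $C$ that misses at most $2a+2$ marks.

Case (c) is impossible, since \eqref{eq:third} would give $2a+2\ge4a+4-(2a+2)/3$. In case (a), the equality $r(V(A),V(B))=2a$ implies $r(V(e)\mid V(A);C)\le1$; we then call $e$ \emph{weak}. In case (b) we get $r(V(f)\mid V(B);C)\le1$, and call $f$ weak. So all edges of $A_1\setminus A$ are weak, or all edges of $B_1\setminus B$ are. By symmetry assume the former.

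Choose distinct $e_1,\dots,e_{a+1}\in A_1\setminus A$ and put $L':=A\cup\{e_1,\dots,e_{a+1}\}$. Apply Lemma~\ref{lem:merge} with $Y_0=V(A)$, $Y_i=V(e_i)$ and $c_i=1$. This is possible because $3a+1<4s+2\le t$. We get a set $C$ that misses at most $3a+2$ marks and has $r(V(L'),C)\le3a+1$. But \eqref{eq:third} gives $r(V(L'),C)\ge4a+2-(3a+2)/3>3a+1$. \qed
\end{proof}

Deficient pairs are found by linear programming. Let $L$ be a matching of size $t$ and let $R:=\{\bar e:e\in L\}$. A pseudometric $\rho\le1$ on $V$ is \emph{spread} if $\sum_{(u,v)\in R\times R}\rho(u,v)\ge4t^2/9$. By Proposition~\ref{prop:balanced}, every decomposition has a member whose cut metric is spread. Therefore
\begin{equation}\label{eq:lp}
\min\{\mu(\rho):\rho\text{ is spread}\}\le\pmw(G).
\end{equation}
The left side is a linear program with one constraint for each perfect matching. These constraints are separated by weighted matching, so the program can be solved in polynomial time~\cite{gls}. The following is the ball-growing argument of~\cite{lr}.

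\begin{proposition}\label{prop:balls}
Let $q:=\lceil\log_2t\rceil$ and $\Delta:=1/(18q)$. Given a spread $\rho$, one can find in polynomial time two subsets of $R$, each of size at least $t/9$, at distance at least $\Delta$ from each other.
\end{proposition}
\begin{proof}
For every $v\in R$, at least $t/9$ points of $R$ are at distance more than $1/9$ from $v$. Otherwise the sum of all distances would be less than $2t^2/9+2t^2/9$. So we are done if at least $t/9$ points of $R$ lie within distance $1/18$ of some $v\in R$. Suppose there is no such $v$.

Pick a remaining point $v$, and let $n_j$ be the number of remaining points within distance $j\Delta$ of it. Since $n_0\ge1$ and $n_q<2^q$, there is $j<q$ with $n_{j+1}\le2n_j$. Declare the $n_j$ points a cluster, remove the $n_{j+1}$ points, and repeat. The clusters cover at least $t/2$ points. Each has fewer than $t/9$ points, and distinct clusters are at distance more than $\Delta$. Collect clusters until they contain at least $t/9$ points. The other clusters then contain more than $t/2-2t/9>t/9$ points. \qed
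\end{proof}

\begin{theorem}\label{thm:poly}
Let $G$ be factorizable and $k=\pmw(G)$. A decomposition of width $O(k\log(k+1))$ can be found in deterministic polynomial time. One of width $O(k\sqrt{\log(k+1)})$ can be found in expected polynomial time.
\end{theorem}
\begin{proof}
We try $j=1,2,\dots$, and for each $j$ we either find a decomposition or conclude that $\pmw(G)>j$. The first success thus has $j\le k$.

Let $t\ge2$ be least with $t\ge1000j\lceil\log_2t\rceil$, so that $t=O(j\log(j+1))$. Let $q$ and $\Delta$ be as in Proposition~\ref{prop:balls}, and put $s:=18jq$. Given a matching $L$ of size $t$, solve the program in~\eqref{eq:lp}. If its optimum exceeds $j$, then $\pmw(G)>j$. Otherwise we have a spread $\rho$ with $\mu(\rho)\le j$. Proposition~\ref{prop:balls} and Lemma~\ref{lem:bunch} give disjoint $A_1,B_1\subseteq L$, each of size at least $t/27\ge2s+1$, within which every linked pair has size at most $j/\Delta=s$. Discarding surplus edges gives an $s$-deficient pair. By Lemma~\ref{lem:deficient} and Proposition~\ref{prop:main}, we obtain a decomposition of width at most $27t$.

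For the second statement take $t\ge10$, and require in addition that $\rho(u,v)=\|z_u-z_v\|^2/4$ for unit vectors $z_v$. Cut metrics have this form, so~\eqref{eq:lp} remains valid. Orthonormal vectors give a strictly feasible solution. So the ellipsoid method either shows that $\pmw(G)>j$ or returns a feasible $\rho$ with $\mu(\rho)\le j+1$.

For such a $\rho$, the structure theorem of Arora, Rao and Vazirani~\cite{arv} finds in expected polynomial time two subsets of $R$, each of size at least $\gamma t$, at distance at least $\Delta:=\gamma/\sqrt{\log t}$. Here $\gamma>0$ is an absolute constant. Put $s:=\lceil(j+1)/\Delta\rceil$, choose $t=O(j\sqrt{\log(j+1)})$ with $\gamma t/3\ge2s+1$, and continue as before. \qed
\end{proof}

In the definition of $\pmw$, each cut may use its own perfect matching. The same argument shows that one random perfect matching does almost as well for all decompositions at once.

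\begin{corollary}
If $t=\ell(G)\ge2$, then there is a probability distribution on the perfect matchings of $G$ such that every decomposition has a member $X$ for which the expected number of matching edges in $\delta(X)$ is at least $t/(486\lceil\log_2t\rceil)$.
\end{corollary}
\begin{proof}
Let $L$ be a linked matching of size $t$. By Proposition~\ref{prop:balls} and Lemma~\ref{lem:bunch}, every vertex $\rho$ of the rational polytope of spread pseudometrics, and indeed every rational point of it, has $\mu(\rho)\ge t\Delta/27$. By the minimax theorem, some convex combination $x$ of perfect matchings has $\rho\cdot x\ge t\Delta/27$ for all spread $\rho$. Apply this to a spread cut metric of the decomposition. \qed
\end{proof}

We close with two applications. A graph $H$ is a \emph{conformal minor} of $G$ if $G$ has a nice subgraph obtained from $H$ by replacing each edge with a path of odd length. Put $|H|:=|V(H)|+|E(H)|$. Counting on a given decomposition is due to~\cite{gkw}. The second application needs the bound for non-perfect matchings that thinness provides.

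\begin{theorem}\label{thm:dp}
Let $G$ be factorizable and $k=\pmw(G)$. The perfect matchings of $G$ can be counted in $n^{O(k)}$ time. Whether a loopless graph $H$ is a conformal minor of $G$ can be decided in $n^{O(k+|H|)}$ time.
\end{theorem}
\begin{proof}
We may assume that $G$ is simple for the second statement, unless $H$ has parallel edges, in which case we keep at most $|E(H)|$ copies of each edge. For counting, parallel edges are treated as one edge with a multiplicity. By Proposition~\ref{prop:exact} and Theorem~\ref{thm:lower}, we can find in $2^{O(k)}n^{O(1)}$ time a decomposition whose members are $(O(k),4)$-thin.

Try all choices of the branch vertices of $H$ in $G$. We look for a labelling of some edges of $G$, with labels $0$, $(i,1)$ and $(i,2)$ for $i\in E(H)$, subject to two conditions.
\begin{itemize}
\item A branch vertex has exactly one edge labelled $(i,1)$ for each edge $i$ of $H$ incident with it, and no other labelled edge.
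\item Any other vertex has either exactly one labelled edge, labelled $0$, or exactly two, labelled $(i,1)$ and $(i,2)$ for some $i$.
\end{itemize}
In such a labelling, the edges labelled $(i,\cdot)$ form an odd path between the ends of $i$ and some even circuits. So a labelling exists exactly if $H$ is a conformal minor with these branch vertices. For the empty graph $H$, the labellings are the perfect matchings.

The edges labelled $0$ or $(\cdot,2)$ form a matching that exposes $|V(H)|$ vertices. The edges labelled $0$ or $(\cdot,1)$ that avoid the branch vertices form a matching that exposes at most $|V(H)|+2|E(H)|$ vertices. At most $2|E(H)|$ further edges are labelled. By thinness, each cut of the decomposition therefore has at most $c=O(k+|H|)$ labelled edges.

For each member $X$ and each labelling of at most $c$ edges of $\delta(X)$, count its extensions to the edges inside $X$ that satisfy the conditions at all vertices of $X$ and label at most $c$ edges of $\delta(X')$ for every member $X'\subseteq X$. These tables have $n^{O(c)}$ entries and are immediate for singletons. The table of $X$ is obtained from the tables of its two parts by multiplying and summing entries that agree on the edges between the parts. The entry for $V$ gives the answer. \qed
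\end{proof}

\end{document}
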